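\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{cons}[Def]{Construction}
\newtheorem{rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathsf O}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\St}{\mathsf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
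\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Equivariant algebraic barriers for convex semi-algebraic sets]{Equivariant algebraic barriers for all convex semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every open convex semi-algebraic subset of $\R^n$ without lines has a self-concordant barrier $-\log\psi$, with $\psi$ semi-algebraic and with any prescribed parameter $\nu>n$. For all sets of bounded degree, $\psi$ is given by a single formula that commutes with affine transformations, so it respects every symmetry of the set. For spectrahedra and other rigidly convex sets, a power of $\psi$ can be taken to be a rational covariant of the defining polynomial.
\end{abstract}
\maketitle

\section{Introduction}

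A \emph{convex domain} is a nonempty open convex set $\Omega\subset\R^n$ that contains no line. A self-concordant barrier with parameter $\nu$, or \emph{$\nu$-barrier}, is a $C^3$ function $f\colon\Omega\to\R$ with positive-definite Hessian that tends to $+\infty$ at each point of $\partial\Omega$ and satisfies
\[
 |D^3f(x)[h]|\leq 2\,\big(D^2f(x)[h]\big)^{3/2},\qquad \big(Df(x)[h]\big)^2\leq\nu\, D^2f(x)[h]
\]
for all $x\in\Omega$ and $h\in\R^n$, where $D^jf(x)[h]=\frac{\dd^j}{\dd t^j}f(x+th)|_{t=0}$. With such a function, interior-point methods optimize linear functions on $\Omega$ to accuracy $\varepsilon$ in $O(\sqrt\nu\log(1/\varepsilon))$ Newton steps \cite{NN94}. The sets most studied in Convex Algebraic Geometry come with barriers of algebraic origin. A spectrahedron $\{M(x)\succeq0\}$ has the barrier $-\log\det M$, and a rigidly convex set with defining polynomial $p$ has the barrier $-\log p$, see \cite{Guler97}. Bettiol, Kummer and Mendes \cite{BKM} proved that $M$ can be chosen equivariant under any compact group of orthogonal symmetries of the spectrahedron, which makes the first barrier invariant.

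It was once hoped that these constructions reach all convex semi-algebraic sets, up to projection \cite{Nem07}. Scheiderer \cite{Sch18} found convex semi-algebraic sets that are not spectrahedral shadows. According to the recent preprints \cite{OAI1,OAI2}, even rigidly convex sets need not be spectrahedra or spectrahedral shadows, although generic ones are spectrahedra \cite{KN26}. On the other hand, every convex domain has an $n$-barrier, namely the universal barrier \cite{NN94,LY21}; other general constructions are given in \cite{BE19,Fox15,Hil14}. These are defined by integrals or by Monge--Amp\`ere equations, and the universal barrier is transcendental already for planar spectrahedra (Example~\ref{ex:transc}).

This leaves the question of whether an arbitrary convex semi-algebraic set has any algebraic substitute for $\det M$, and whether that substitute can respect symmetries. Our first main result provides one, with essentially the best parameter possible in dimension $n$. The \emph{degree} of a semi-algebraic convex domain $\Omega$ is the least degree of a nonzero polynomial that vanishes on $\partial\Omega$.

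\begin{mainthm}\label{thm:A}
Let $n,d\geq1$ and $k\geq3$ be integers, and let $\nu>n$. There are a rational number $c>1$ and a rule that assigns to each semi-algebraic convex domain $\Omega\subset\R^n$ of degree at most $d$ a semi-algebraic $C^k$ function $\psi_\Omega\colon\Omega\to(0,\infty)$, such that:
\begin{enumerate}[\rm (i)]
\item $-\log\psi_\Omega$ is a $\nu$-barrier for $\Omega$;
\item $\psi_{A(\Omega)}(A(x))=|\det g|^c\,\psi_\Omega(x)$ for every invertible affine map $A(x)=gx+b$;
\item if $(\Omega_t)_t$ is a semi-algebraic family of such domains, then $(t,x)\mapsto\psi_{\Omega_t}(x)$ is semi-algebraic.
\end{enumerate}
\end{mainthm}

No smoothness, curvature, or boundedness assumption is made on $\Omega$. By (ii), the barrier is invariant under every compact group of affine symmetries of $\Omega$, and any other affine symmetry changes it by an additive constant. In particular, it is logarithmically homogeneous if $\Omega$ is a cone. No parameter below $n$ is possible for a simplex \cite[Prop.~2.3.6]{NN94}. If one gives up (ii) and (iii), then $\psi_\Omega$ can be chosen to be a Nash function, i.e., semi-algebraic and real-analytic (Corollary~\ref{cor:nash}).

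We prove Theorem~\ref{thm:A} by approximating the universal barrier. The error and its derivatives must be small in a norm that degenerates at $\partial\Omega$, at different rates in different directions, so approximation on compact subsets of $\Omega$ does not suffice. Symmetry cannot be restored afterwards by integrating over a group, as is done in \cite{BKM}, because integration does not preserve semi-algebraic functions.

Both difficulties are resolved by treating all domains at once. We consider the space $X$ of pairs consisting of a convex domain that contains the origin and a polynomial of degree at most $d$ that vanishes on its boundary. The group $\GL(n)$ acts on $X$ properly and cocompactly, and \emph{the polynomial determines the domain up to finitely many choices}. Thus slices for the linear action on polynomials induce slices for $X$ (Proposition~\ref{prop:slice}). These provide enough invariant semi-algebraic functions to approximate any affine invariant of a domain with a marked point, together with its derivatives with respect to that point (Proposition~\ref{prop:dense}).

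Our second main result concerns rigidly convex sets, which include all spectrahedra with nonempty interior; the definitions are recalled in Section~\ref{sec:rigid}. For these sets, the barrier can be made rational. The parameter of $-\log p$ grows in general with the degree of $p$, and the following shows that allowing denominators removes this growth. Let $\cP$ be the space of real polynomials of degree at most $d$ on $\R^n$.

\begin{mainthm}\label{thm:B}
Let $n,d\geq1$ and $\nu>n$. There are a rational number $b>0$ and a rational function $R$ on $\cP$ with rational coefficients, such that:
\begin{enumerate}[\rm (i)]
\item if $p\in\cP$ is real zero with respect to $x_0$, and the connected component $\Omega$ of $x_0$ in $\{p\neq0\}$ contains no line, then $x\mapsto b\log R\big(p(x+\cdot)\big)$ is a $\nu$-barrier for $\Omega$;
\item $R(\lambda\, p\circ g)=(\det g)^2R(p)$ for all $\lambda\in\R\setminus\{0\}$ and $g\in\GL(n)$.
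\end{enumerate}
\end{mainthm}

The barrier in Theorem~\ref{thm:B} differs by a bounded function from a multiple of the volumetric barrier $\frac12\log\det(-D^2\log |p|)$, which Vaidya \cite{Vai96} introduced for polytopes. The closest earlier result known to us is due to Lee and Sidford \cite{LS19}, who gave an explicit $O(n\log^5m)$-barrier for polytopes with $m$ facets. Their barrier can be evaluated efficiently, whereas we obtain no useful bound on the size of our formulas. Our results also do not produce linear matrix inequalities, and do not decide the conjectures in \cite{BKM}.

Several ingredients of the proof are classical. Compactness of the space of pointed convex domains goes back to Benz\'ecri \cite{Ben60}, and was used by Benoist and Hulin \cite{BH13} to obtain uniform estimates for canonical metrics. Slices for proper actions are due to Palais \cite{Pal61}. An isotropic counterpart of our approximation problem, the semi-algebraic regularization of the Euclidean distance to a set, was solved by Kocel-Cynk, Paw{\l}ucki and Valette \cite{KPV24}.

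Section~\ref{sec:prelim} recalls the universal barrier and introduces the space $X$. Slices are constructed in Section~\ref{sec:slices}. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Sections~\ref{sec:proofA} and \ref{sec:rigid}, respectively. Section~\ref{sec:opt} contains consequences for optimization, and examples that show the limits of both theorems.

\section{Preliminaries from Convex Geometry}\label{sec:prelim}

We use standard facts about semi-algebraic sets, notably the Tarski--Seidenberg Theorem, for which we refer to \cite{BCR}. The integers $n$, $d$, and $k\geq3$ are fixed throughout.

\subsection{The universal barrier}
Let $\cK$ be the set of compact convex sets $P\subset\R^n$ that have nonempty interior and contain the origin, possibly on their boundary. With the Hausdorff distance, $\cK$ is locally compact. For $P\in\cK$, set
\[
 \sigma_P(v)=\max_{w\in P}\,\scal{w,v},\qquad \|v\|_P=\max\{\sigma_P(v),\sigma_P(-v)\},\qquad \Omega_P=\{\sigma_P<1\}.
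\]
Then $\|\cdot\|_P$ is a norm and $\partial\Omega_P=\{\sigma_P=1\}$. The map $P\mapsto\Omega_P$ is a bijection from $\cK$ to the set of convex domains that contain the origin. Its inverse sends $\Omega$ to the polar set $\Omega^\circ=\{w:\scal{w,v}\leq1\text{ for all }v\in\Omega\}$.

Given a convex domain $\Omega$ and $x\in\Omega$, we write $\|\cdot\|_x$ for the norm associated to $(\Omega-x)^\circ$. Its open unit ball is $(\Omega-x)\cap(x-\Omega)$. The \emph{universal barrier} of Nesterov and Nemirovski is
\[
 F_\Omega(x)=\log\vol\big((\Omega-x)^\circ\big).
\]

\begin{prop}[Lee--Yue \cite{LY21}]\label{prop:LY}
For every convex domain $\Omega\subset\R^n$, the function $F_\Omega$ is an $n$-barrier.
\end{prop}

The next lemma says how well $F_\Omega$ has to be approximated.

\begin{lem}\label{lem:perturb}
Given $\nu>n$, there are a rational number $c>1$ and $\varepsilon>0$ with the following property. If $\Omega\subset\R^n$ is a convex domain and $f\in C^3(\Omega)$ satisfies
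\begin{equation}\label{eq:close}
 \big|D^j(f-F_\Omega)(x)[h]\big|\leq\varepsilon\,\|h\|_x^j\quad\text{for all } x\in\Omega,\ h\in\R^n,\ 0\leq j\leq3,
\end{equation}
then $cf$ is a $\nu$-barrier for $\Omega$.
\end{lem}

\begin{proof}
Let $a=(D^2F_\Omega(x)[h])^{1/2}$. If $a<1$, then $x\pm h\in\Omega$ by \cite[Thm.~2.1.1]{NN94}. Hence $\|h\|_x\leq a$ for all $h$. From Proposition~\ref{prop:LY} and \eqref{eq:close}, we obtain
\[
 |Df(x)[h]|\leq(\sqrt n+\varepsilon)a,\quad D^2f(x)[h]\geq(1-\varepsilon)a^2,\quad |D^3f(x)[h]|\leq(2+\varepsilon)a^3.
\]
Moreover, $f$ tends to $+\infty$ at $\partial\Omega$, because $f-F_\Omega$ is bounded. So it suffices to choose a rational number $c\in(1,\nu/n)$, and then $\varepsilon\in(0,1)$ such that $2+\varepsilon\leq2\sqrt c\,(1-\varepsilon)^{3/2}$ and $c(\sqrt n+\varepsilon)^2\leq\nu(1-\varepsilon)$.
\end{proof}

\subsection{Domains with an algebraic boundary}
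Algebraicity of the boundary is used mainly through the finiteness statement in the following lemma.

\begin{lem}\label{lem:finite}
The following hold:
\begin{enumerate}[\rm (i)]
\item A nonzero polynomial $p$ vanishes on the boundary of only finitely many convex domains, and all of these are semi-algebraic.
\item If $\Omega$ is a semi-algebraic convex domain, then the nonzero polynomial $p_\Omega$ of least degree that vanishes on $\partial\Omega$ is unique up to a scalar factor.
\end{enumerate}
\end{lem}

\begin{proof}
If $p$ vanishes on $\partial\Omega$, then $\Omega\cap\{p\neq0\}$ is open and closed in $\{p\neq0\}$. So it is a union of some of the finitely many connected components of $\{p\neq0\}$. Since $\Omega$ is the interior of the closure of this union, (i) follows.

For (ii), note that $\partial\Omega$ is semi-algebraic, and is a nonempty topological manifold of dimension $n-1$. Thus every irreducible component of its Zariski closure has dimension $n-1$. Its vanishing ideal is therefore an intersection of finitely many primes of height one in a polynomial ring, and hence principal.
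\end{proof}

Let $\PP$ be the projective space of $\cP$, and define
\[
 X=\big\{([p],P)\in\PP\times\cK : p\text{ vanishes on }\partial\Omega_P\big\}.
\]
We allow $p$ to have repeated factors and to vanish inside $\Omega_P$, since both happen in limits. The group $\GL(n)$ acts on $X$ on the right by $([p],P)\,g=([p\circ g],g^TP)$, since $\Omega_{g^TP}=g^{-1}\Omega_P$. A function on $X$ is called \emph{invariant} if it is constant on orbits.

\begin{lem}\label{lem:X}
The set $X$ is closed in $\PP\times\cK$, and the projection $X\to\PP$ has finite fibers. The action of $\GL(n)$ on $X$ is proper, and there is a compact set $X_0\subset X$ that meets every orbit. In particular, $X/\GL(n)$ is a compact Hausdorff space.
\end{lem}

\begin{proof}
Suppose $([p_j],P_j)\in X$ converges to $([p],P)\in\PP\times\cK$, and let $\sigma_P(v)=1$. For large $j$, the polynomial $p_j$ vanishes at $v/\sigma_{P_j}(v)$, and these points converge to $v$. So $p(v)=0$, which shows that $X$ is closed. The fibers are finite by Lemma~\ref{lem:finite}~(i).

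If $P_j\to P$ and $g_j^TP_j\to P'$ in $\cK$, then the identity $\|g_jv\|_{P_j}=\|v\|_{g_j^TP_j}$ shows that $g_j$ and $g_j^{-1}$ are bounded. Hence the action is proper.

Let $X_0\subset X$ be defined by $|v|\leq\|v\|_P\leq\sqrt n\,|v|$ for all $v\in\R^n$. It meets every orbit by John's Theorem. A compact convex set that contains the origin and satisfies these inequalities spans $\R^n$, so it lies in $\cK$. Thus $X_0$ is compact, by the Blaschke Selection Theorem.
\end{proof}

\subsection{Moving the base point}
For $\xi=([p],P)\in X$ and $v\in\Omega_P$, let
\[
 \tau_v\xi=\big([p(v+\cdot)],\,(\Omega_P-v)^\circ\big)\in X.
\]
Whenever both sides are defined, we have
\begin{equation}\label{eq:tau}
 \tau_{v'}(\tau_v\xi)=\tau_{v+v'}\xi,\qquad \tau_v(\xi g)=(\tau_{gv}\xi)\,g.
\end{equation}
The set $(\Omega_P-v)^\circ$ is the image of $P$ under $w\mapsto w/(1-\scal{w,v})$. So $\tau_v\xi$ is jointly continuous in $\xi$ and $v$, and the function $F([p],P)=\log\vol(P)$ satisfies
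\begin{equation}\label{eq:F}
 F(\tau_v\xi)=\log\int_P\frac{\dd w}{(1-\scal{w,v})^{n+1}},\qquad F(\xi g)=F(\xi)+\log|\det g|.
\end{equation}

We need three classes of functions on $X$. The definitions extend entrywise to matrix-valued functions, and also make sense on open subsets of $X$.

\begin{Def}\label{def:classes}
Let $u\colon X\to\R$ be a function.
\begin{enumerate}[\rm (i)]
\item $u$ is \emph{of class $\cC^k$} if $v\mapsto u(\tau_v\xi)$ is a $C^k$ function for every $\xi\in X$, and its derivatives $D^ju(\xi)$ at $v=0$, for $0\leq j\leq k$, depend continuously on $\xi$.
\item $u$ is \emph{regular} if every point of $X$ has a neighborhood in $X$ on which $u([p],P)=\varphi([p])$, for some $C^k$ function $\varphi$ on an open subset of $\PP$.
\item $u$ is \emph{algebraic} if the functions $\varphi$ in (ii) can be chosen semi-algebraic.
\end{enumerate}
\end{Def}

Each class is an algebra, and contains the next one. By \eqref{eq:F}, the function $F$ is of class $\cC^k$. For an invariant function $u$ of class $\cC^k$, set
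\[
 \|u\|_k=\sup\big\{|D^ju(\xi)[h]| : \xi=([p],P)\in X,\ \|h\|_P\leq1,\ 0\leq j\leq k\big\}.
\]

\begin{rem}\label{rem:conv}
If $u$ is invariant, then $D^ju(\xi g)[h]=D^ju(\xi)[gh]$ by \eqref{eq:tau}. So the supremum may be taken over $\xi\in X_0$, and it is finite. For the same reason, a sequence of invariant functions converges with respect to $\|\cdot\|_k$ if and only if its derivatives $D^j$, for $0\leq j\leq k$, converge locally uniformly on $X$. This is how local arguments on $X$ yield estimates that are uniform up to the boundary of every domain.
\end{rem}

\section{Slices and invariant algebraic functions}\label{sec:slices}

The stabilizer of a point of $X$ is compact, so every orbit contains a point whose stabilizer lies in $\O(n)$. We now build a slice at such a point, using only the linear action on polynomials.

\begin{cons}\label{con:slice}
Let $\xi_0=([p_0],P_0)\in X$ have stabilizer $\St\subset\O(n)$. For $s\in\St$, we have $p_0\circ s=\epsilon(s)\,p_0$ with $\epsilon(s)=\pm1$. Let $T\subset\cP$ be the sum of $\R p_0$ and the tangent space at $p_0$ to the orbit $p_0\circ\GL(n)$. This subspace is $\St$-invariant. Choose an $\St$-invariant inner product on $\cP$, and let $N=T^\perp$. The group $\St$ acts orthogonally on $N$ by $z\cdot s=\epsilon(s)\,z\circ s$, and the injective map $z\mapsto[p_0+z]$ is $\St$-equivariant.

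By Lemma~\ref{lem:X}, there is a compact ball $B\subset\cK$ centered at $P_0$ such that $\xi_0$ is the only point of $X$ in $\{[p_0]\}\times B$. This ball is $\St$-invariant. For $r>0$, define
\[
 \Sigma_r=\big\{([p_0+z],P)\in X : z\in N,\ |z|<r,\ P\in B\big\},\qquad U_r=\Sigma_r\,\GL(n).
\]
Then $\Sigma_r$ is $\St$-invariant, and we regard $z$ as an $\St$-equivariant map $\Sigma_r\to N$.
\end{cons}

\begin{prop}\label{prop:slice}
The sets $\Sigma_r$ shrink to $\xi_0$ as $r\to0$. For all sufficiently small $r>0$, the following hold:
\begin{enumerate}[\rm (i)]
\item $U_r$ is open in $X$.
\item For $\xi\in U_r$, the element $g(\xi)\in\GL(n)$ with $\xi\,g(\xi)\in\Sigma_r$ is unique up to right multiplication by $\St$.
\item Near each point of $U_r$, one can choose $g(\xi)$ so that $g(\xi)$ and $z(\xi\,g(\xi))$ are Nash functions of $[p]$, where $\xi=([p],P)$.
\end{enumerate}
\end{prop}

\begin{proof}
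Since $B$ is compact and $X$ is closed, any sequence $\xi_j\in\Sigma_{r_j}$ with $r_j\to0$ has accumulation points, and they all lie in $X\cap(\{[p_0]\}\times B)=\{\xi_0\}$. This proves the first assertion. In particular, for small $r$, the second component of every point of $\Sigma_r$ lies in the interior of $B$.

The stabilizer of $[p_0]\in\PP$ permutes the finitely many points of $X$ over $[p_0]$. So it contains $\St$ with finite index, and the two groups have the same Lie algebra $\mathfrak s$. Choose a linear complement $\mathfrak m$ of $\mathfrak s$ in $\mathfrak{gl}(n)$. Then the differential at the origin of
\[
 \Phi\colon\mathfrak m\times N\dashrightarrow\PP,\qquad \Phi(m,z)=[(p_0+z)\circ(\Id+m)],
\]
is an isomorphism. Hence $\Phi$ restricts to a Nash diffeomorphism from a neighborhood $W$ of the origin onto a neighborhood of $[p_0]$. We take $r$ so small that $(0,z)\in W$ whenever $|z|<r$.

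If $\xi=([p],P)\in X$ is close to a given point of $\Sigma_r$, then $[p]=\Phi(m,z)$ with $m$ close to $0$ and $|z|<r$. The second component of $\xi(\Id+m)^{-1}$ still lies in $B$, so $\xi(\Id+m)^{-1}\in\Sigma_r$. This proves (i) and (iii) near points of $\Sigma_r$. Acting by a fixed element of $\GL(n)$ proves them near any other point of $U_r$.

Suppose (ii) fails for arbitrarily small $r$. Then there are $r_j\to0$ and $g_j\notin\St$ with $\xi_j,\xi_jg_j\in\Sigma_{r_j}$. Both sequences converge to $\xi_0$. By properness, we may assume that $g_j$ converges to an element of $\St$. For large $j$, we can then write $g_j=s_j(\Id+m_j)$ with $s_j\in\St$ and $m_j\in\mathfrak m$, where $m_j\to0$. The first component of $\xi_jg_j$ equals both $\Phi(m_j,z(\xi_js_j))$ and $\Phi(0,z(\xi_jg_j))$. Since $\Phi$ is injective on $W$, we get $m_j=0$ for large $j$, a contradiction.
\end{proof}

From now on, $r$ is small enough for Proposition~\ref{prop:slice} to apply. If $f$ is an $\St$-invariant $C^k$ function on $\{z\in N:|z|<r\}$, then
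\begin{equation}\label{eq:hat}
 \widehat f(\xi)=f\big(z(\xi\,g(\xi))\big)
\end{equation}
is a well-defined, invariant, and regular function on $U_r$. It is algebraic if $f$ is semi-algebraic. The subset of $\Sigma_r$ where $|z|\leq r/2$ is compact, so the union of the orbits through it is closed in $X$. Therefore, the function $\chi$ obtained from
\[
 f(z)=\max\{0,\ r^2/4-|z|^2\}^{k+1}
\]
by \eqref{eq:hat}, and extended by zero, is invariant and algebraic on all of $X$. We call it the \emph{bump function} of the slice. Note that $\chi(\xi_0)>0$.

\begin{lem}\label{lem:supply}
The following hold:
\begin{enumerate}[\rm (i)]
\item Every invariant continuous function on $X$ is a uniform limit of invariant algebraic functions.
\item There is an algebraic map $H\colon X\to\Sym^2(\R^n)$ such that $H(\xi)\succ0$ and $H(\xi g)=g^TH(\xi)\,g$ for all $\xi\in X$ and $g\in\GL(n)$.
\item Every invariant regular function on $X$ is a $\|\cdot\|_k$-limit of invariant algebraic functions.
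\end{enumerate}
\end{lem}

\begin{proof}
Orbits are closed, so any given orbit other than that of $\xi_0$ misses $\Sigma_r$ for small $r$. Thus bump functions separate the points of $X/\GL(n)$, and (i) follows from the Stone--Weierstrass Theorem.

By compactness of $X/\GL(n)$, there are finitely many slices whose bump functions satisfy $\sum_i\chi_i>0$. Let $g_i(\xi)$ be as in Proposition~\ref{prop:slice} for the $i$th slice. Since the corresponding stabilizer lies in $\O(n)$, the matrix $g_i(\xi)g_i(\xi)^T$ is independent of the choice of $g_i(\xi)$. We may take $g_i(\xi g)=g^{-1}g_i(\xi)$, so
\[
 H(\xi)=\sum_i\chi_i(\xi)\,\big(g_i(\xi)\,g_i(\xi)^T\big)^{-1}
\]
has the properties stated in (ii).

For (iii), let $u$ be invariant and regular. Given $\xi_0$ as in Construction~\ref{con:slice}, we have $u=\varphi([p])$ near $\xi_0$. For small $r$, this means that $u=f(z)$ on $\Sigma_r$, where $f(z)=\varphi([p_0+z])$ is a $C^k$ function on $\{|z|<r\}$. Since $u$ and $\Sigma_r$ are $\St$-invariant, we may replace $f$ by its average over $\St$. Then $u=\widehat f$ on $U_r$. Choosing finitely many such slices with $\sum_i\chi_i>0$, we obtain
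\begin{equation}\label{eq:pou}
 u=\frac{\sum_i\chi_i\,\widehat{f_i}}{\sum_i\chi_i}.
\end{equation}
On the closed ball $\{|z|\leq r_i/2\}$, each $f_i$ is a $C^k$-limit of polynomials. These can be taken invariant, because the average of a polynomial over a compact linear group is a polynomial. Substituting them for $f_i$ in \eqref{eq:pou}, with the $\chi_i$ fixed, gives invariant algebraic functions. By Proposition~\ref{prop:slice}~(iii) and the chain rule, their derivatives of order at most $k$ converge locally uniformly to those of $u$. Now apply Remark~\ref{rem:conv}.
\end{proof}

\section{Equivariant barriers for semi-algebraic domains}\label{sec:proofA}

The volume of $P$ need not be locally a function of $[p]$, let alone a smooth one, so Lemma~\ref{lem:supply}~(iii) does not apply to it directly. We overcome this by a convolution in the base point.

\begin{prop}\label{prop:dense}
Every invariant function of class $\cC^k$ on $X$ is a $\|\cdot\|_k$-limit of invariant algebraic functions.
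\end{prop}

\begin{proof}
Let $H$ be as in Lemma~\ref{lem:supply}~(ii). By equivariance and compactness of $X_0$, there is $\rho_0>0$ such that $y^TH(\xi)y\leq\rho_0^2$ implies $\|y\|_P\leq\frac12$, for all $\xi=([p],P)\in X$. Fix a smooth function $\eta\colon\R\to[0,\infty)$ that vanishes on $[1,\infty)$ and satisfies $\int_{\R^n}\eta(|v|^2)\,\dd v=1$. For $0<\rho\leq\rho_0$, set
\[
 \kappa_\rho(\xi,y)=\rho^{-n}\sqrt{\det H(\xi)}\;\eta\big(\rho^{-2}\,y^TH(\xi)y\big).
\]
Given an invariant continuous function $u$, define
\[
 (M_\rho u)(\xi)=\int u(\tau_y\xi)\,\kappa_\rho(\xi,y)\,\dd y.
\]
This function is invariant, by \eqref{eq:tau} and the identity $\kappa_\rho(\xi g,y)=|\det g|\,\kappa_\rho(\xi,gy)$. We establish three properties of the linear operator $M_\rho$.

\smallskip
(a) \emph{There is a constant $C_\rho$ such that $\|M_\rho u\|_k\leq C_\rho\sup|u|$.} By \eqref{eq:tau}, we have
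\[
 (M_\rho u)(\tau_x\xi)=\int u(\tau_y\xi)\,\kappa_\rho(\tau_x\xi,y-x)\,\dd y.
\]
Thus derivatives in $x$ fall only on the kernel. Since $H$ is of class $\cC^k$, so is $M_\rho u$. For $\xi\in X_0$, the derivatives of the kernel at $x=0$ are uniformly bounded and are supported in a fixed compact set, which gives the estimate.

\smallskip
(b) \emph{If $u$ is of class $\cC^k$, then $\|M_\rho u-u\|_k\to0$ as $\rho\to0$.} A change of variables gives
\[
 (M_\rho u)(\tau_x\xi)=\int u\big(\tau_{x+\rho H(\tau_x\xi)^{-1/2}v}\,\xi\big)\,\eta(|v|^2)\,\dd v.
\]
The right-hand side also makes sense for $\rho=0$, where it equals $u(\tau_x\xi)$. By the chain rule, its derivatives of order at most $k$ at $x=0$ are jointly continuous in $(\rho,\xi)\in[0,\rho_0]\times X_0$. So they converge uniformly on $X_0$ as $\rho\to0$.

\smallskip
(c) \emph{If $u$ is regular, then so is $M_\rho u$.} Fix $\xi_1=([p_1],P_1)\in X$. For $\xi=([p],P)$ near $\xi_1$, the kernel $\kappa_\rho(\xi,y)$ is a $C^k$ function of $([p],y)$. It is supported in the compact set $Y=\{\|y\|_{P_1}\leq\frac23\}\subset\Omega_{P_1}$. Since $u$ is regular and $\tau$ is continuous, we can cover $Y$ by finitely many open sets $Y_j$ such that
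\[
 u(\tau_y\xi)=\varphi_j\big([p(y+\cdot)]\big)\quad\text{for all }y\in Y_j\text{ and all }\xi\text{ near }\xi_1,
\]
where each $\varphi_j$ is a $C^k$ function on an open subset of $\PP$. Let $(\theta_j)$ be a compactly supported partition of unity on $Y$ subordinate to this cover. Near $\xi_1$, we get
\[
 (M_\rho u)(\xi)=\sum_j\int\theta_j(y)\,\varphi_j\big([p(y+\cdot)]\big)\,\kappa_\rho(\xi,y)\,\dd y.
\]
The right-hand side defines a $C^k$ function on a neighborhood of $[p_1]$ in $\PP$.

\smallskip
Now let $u$ be invariant and of class $\cC^k$, and let $\delta>0$. By (b), there is $\rho$ with $\|M_\rho u-u\|_k<\delta$. By Lemma~\ref{lem:supply}~(i), there is an invariant algebraic function $w$ with $C_\rho\sup|w-u|<\delta$. Then $\|M_\rho w-u\|_k<2\delta$ by (a). Finally, $M_\rho w$ is regular by (c), so it lies within $\delta$ of an invariant algebraic function by Lemma~\ref{lem:supply}~(iii).
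\end{proof}

\begin{cor}\label{cor:Psi}
For every $\varepsilon>0$, there is an algebraic function $\Psi\colon X\to(0,\infty)$ such that $\Psi(\xi g)=|\det g|\,\Psi(\xi)$ and $\|\log\Psi-F\|_k\leq\varepsilon$.
\end{cor}

\begin{proof}
By \eqref{eq:F}, the function $u=e^F/\sqrt{\det H}$ is invariant and of class $\cC^k$. It has a positive minimum, since $X/\GL(n)$ is compact. Take $\Psi=w\sqrt{\det H}$, where $w$ is an invariant algebraic function with $\|w-u\|_k$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $c$ and $\varepsilon$ as in Lemma~\ref{lem:perturb}, and $\Psi$ as in Corollary~\ref{cor:Psi}. For a domain $\Omega$ of degree at most $d$ and $x\in\Omega$, define
\[
 \xi_\Omega(x)=\big([p_\Omega(x+\cdot)],\,(\Omega-x)^\circ\big)\in X,\qquad \psi_\Omega(x)=\Psi(\xi_\Omega(x))^{-c}.
\]
By Lemma~\ref{lem:finite}~(ii), these depend only on $\Omega$ and $x$.

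We have $\xi_\Omega(x+v)=\tau_v\xi_\Omega(x)$ and $F\circ\xi_\Omega=F_\Omega$. So $f=\log\Psi\circ\xi_\Omega$ is a $C^k$ function that satisfies \eqref{eq:close}. Thus $-\log\psi_\Omega=cf$ is a $\nu$-barrier, proving (i).

If $A(x)=gx+b$, then $p_{A(\Omega)}$ is a scalar multiple of $p_\Omega\circ A^{-1}$. Hence $\xi_{A(\Omega)}(A(x))=\xi_\Omega(x)\,g^{-1}$, which gives (ii).

It remains to prove (iii), which includes the assertion that $\psi_\Omega$ is semi-algebraic. Cover $X_0$ by finitely many sets
\[
 V_j=\big\{([p],P)\in X : [p]\in O_j,\ \dist(P,P_j)<\delta_j\big\}
\]
on which $\Psi=\varphi_j([p])$, where $\varphi_j$ is a semi-algebraic function on an open semi-algebraic set $O_j\subset\PP$. Here $P_j$ is the second component of a point of $X_0$, so it is semi-algebraic by Lemma~\ref{lem:finite}~(i). Then $s=\Psi(\xi_{\Omega_t}(x))$ holds if and only if there are an index $j$, a matrix $g\in\GL(n)$, and a nonzero $p\in\cP$ of least degree vanishing on $\partial\Omega_t$, such that
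\[
 [p(x+g\,\cdot)]\in O_j,\quad \dist\big(g^T(\Omega_t-x)^\circ,P_j\big)<\delta_j,\quad s\,|\det g|=\varphi_j\big([p(x+g\,\cdot)]\big).
\]
This is a first-order condition on $(t,x,s)$. Since $c$ is rational, (iii) follows from the Tarski--Seidenberg Theorem.
\end{proof}

\begin{cor}\label{cor:nash}
For every semi-algebraic convex domain $\Omega\subset\R^n$ and every $\nu>n$, there is a Nash function $\psi\colon\Omega\to(0,\infty)$ such that $-\log\psi$ is a $\nu$-barrier.
\end{cor}

\begin{proof}
Let $c$ and $\varepsilon$ be as in Lemma~\ref{lem:perturb}. Applying Corollary~\ref{cor:Psi} with $\varepsilon/2$, we obtain a positive semi-algebraic $C^3$ function $u=\Psi\circ\xi_\Omega$ such that $\log u$ satisfies \eqref{eq:close} with $\varepsilon/2$. By the Efroymson--Shiota Approximation Theorem \cite{Shi86}, for every continuous semi-algebraic $\delta\colon\Omega\to(0,\infty)$, there is a Nash function $w$ such that all partial derivatives of $w-u$ of order at most $3$ are bounded pointwise by $\delta$.

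Suppose $\delta\leq\min\{1,u/2\}$. Then $w>0$, and $|D^j\log(w/u)(x)[h]|\leq C(x)\,\delta(x)\,\|h\|_x^j$ for $0\leq j\leq3$. Here $C$ is a positive continuous semi-algebraic function, which depends only on $u$, its derivatives, and $\min_{|h|=1}\|h\|_x$. If also $\delta\leq\varepsilon/(2C)$, then $\log w$ satisfies \eqref{eq:close}, and we may take $\psi=w^{-c}$.
\end{proof}

\section{Rational barriers for rigidly convex sets}\label{sec:rigid}

A polynomial $p$ is \emph{real zero} with respect to $x_0$ if $p(x_0)\neq0$ and the restriction of $p$ to each line through $x_0$ has only real roots. In that case, the connected component $\Omega$ of $x_0$ in $\{p\neq0\}$ is convex, and $p$ is real zero with respect to every point of $\Omega$, see \cite{Gar59,HV07}. The closure of $\Omega$ is called \emph{rigidly convex}. The basic example is $p=\det M$, where $M$ is an affine-linear map to symmetric matrices with $M(x_0)\succ0$.

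Let $X_{\rm rz}\subset X$ consist of the pairs $([p],P)$ such that $p$ is real zero with respect to the origin, and $\Omega_P$ is the component of the origin in $\{p\neq0\}$. This set is preserved by $\GL(n)$ and by the maps $\tau_v$. We will see that it has a global slice, defined by the matrix
\[
 G(p)=-D^2\log|p|\,(0).
\]
The entries of $G(p)$ are rational functions of $p$ with rational coefficients, and $G(\lambda\,p\circ g)=g^TG(p)\,g$.

\begin{lem}\label{lem:N}
Let $\cN$ be the set of $p\in\cP$ that are real zero with respect to the origin and satisfy $p(0)=1$ and $G(p)=\Id$. Then:
\begin{enumerate}[\rm (i)]
\item $\cN$ is compact and $\O(n)$-invariant.
\item For each $p\in\cN$, there is a unique point $\iota(p)=([p],P)\in X_{\rm rz}$. It depends continuously on $p$, and $|h|\leq\sqrt d\,\|h\|_P$ for all $h\in\R^n$.
\item If $\xi=([p],P)\in X_{\rm rz}$, then $G(p)\succ0$, the polynomial $\widetilde p=p\circ G(p)^{-1/2}/p(0)$ lies in $\cN$, and $\xi\,G(p)^{-1/2}=\iota(\widetilde p)$.
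\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in\cP$ be real zero with respect to the origin, and let $\Omega$ be the corresponding component. Write $p(th)=p(0)\prod_{i=1}^d(1-t\lambda_i(h))$ with $\lambda_i(h)\in\R$. Then
\begin{equation}\label{eq:roots}
 h^TG(p)\,h=\sum_{i=1}^d\lambda_i(h)^2,\qquad \inf\{t>0:h\in t\,\Omega\}=\max\{0,\lambda_1(h),\dots,\lambda_d(h)\}.
\end{equation}
So $\Omega$ contains no line if and only if $G(p)\succ0$. In that case, $P=\Omega^\circ$ lies in $\cK$, the second expression in \eqref{eq:roots} equals $\sigma_P(h)$, and $\|h\|_P=\max_i|\lambda_i(h)|$. This proves (iii), and all of (ii) except continuity.

For $p\in\cN$, we have $|\lambda_i(h)|\leq|h|$, so $\cN$ is bounded. The $\lambda_i(h)$ are the roots of the monic polynomial $t^dp(h/t)$, so they vary continuously with $p$ and $h$. Hence $\cN$ is closed and $\iota$ is continuous. Invariance under $\O(n)$ is clear.
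\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $c$ and $\varepsilon$ as in Lemma~\ref{lem:perturb}. Let $\Psi$ be given by Corollary~\ref{cor:Psi} for $k=3$ and $\varepsilon/2$. The function $\Psi\circ\iota$ on $\cN$ is positive and $\O(n)$-invariant. Since $\iota$ is continuous and $\Psi$ is regular, it is locally the restriction of a $C^3$ function on $\cP$. Using a partition of unity and averaging over $\O(n)$, we extend it to an $\O(n)$-invariant $C^3$ function $f$ on $\cP$. By Lemma~\ref{lem:N}~(iii),
\[
 \Psi(\xi)=\sqrt{\det G(p)}\;f(\widetilde p)\qquad\text{for all }\xi=([p],P)\in X_{\rm rz}.
\]

On a closed invariant ball around $\cN$, the function $f$ is a $C^3$-limit of $\O(n)$-invariant polynomials $q$ on $\cP$. We may take them with rational coefficients, since the space of invariant polynomials of each degree is defined over $\Q$. For $q$ close to $f$, we have $q>0$ on $\cN$. Consider the invariant function
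\[
 E(\xi)=\log q(\widetilde p)-\log f(\widetilde p),\qquad \xi\in X_{\rm rz}.
\]
The normalization $\widetilde{p(v+\cdot)}$ is a smooth function of $(p,v)$ on a neighborhood of the compact set $\cN\times\{0\}$ in $\cP\times\R^n$. By the chain rule, the derivatives $D^jE$, for $0\leq j\leq3$, tend to zero uniformly on $\iota(\cN)$ as $q\to f$. In view of Lemma~\ref{lem:N}~(ii), we can therefore fix $q$ such that
\[
 |D^jE(\xi)[h]|\leq\tfrac\varepsilon2\,\|h\|_P^j,\qquad0\leq j\leq3,
\]
for all $\xi=([p],P)\in\iota(\cN)$. By invariance, the same holds on all of $X_{\rm rz}$.

The polynomial $(p,g)\mapsto q(p\circ g)$ is unchanged when $g$ is multiplied on the right by an orthogonal matrix. By the First Fundamental Theorem for $\O(n)$, see \cite{Weyl}, there is a polynomial $Q$ with rational coefficients such that $q(p\circ g)=Q(p,gg^T)$. Define
\[
 R(p)=\det G(p)\cdot Q\big(p/p(0),\,G(p)^{-1}\big)^2.
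\]
On the nonempty open set where $p(0)\neq0$ and $G(p)\succ0$, we have $R(p)=\det G(p)\,q(\widetilde p)^2$. So (ii) holds on this set, and hence as an identity of rational functions.

Finally, $\frac12\log R=\log\Psi+E$ on $X_{\rm rz}$. For $p$ and $\Omega$ as in (i), the point $([p(x+\cdot)],(\Omega-x)^\circ)$ lies in $X_{\rm rz}$ for all $x\in\Omega$. Thus $x\mapsto\frac12\log R(p(x+\cdot))$ satisfies \eqref{eq:close}, and (i) holds with $b=c/2$.
\end{proof}

\begin{rem}
The polynomial $p_\Omega$ divides $p$, so it is also real zero, and it has the same component $\Omega$. Every affine symmetry of $\Omega$ multiplies $p_\Omega$ by a scalar. Thus, the barrier obtained by applying Theorem~\ref{thm:B} to $p_\Omega$ is real-analytic, and has the same invariance under symmetries of $\Omega$ as the barrier in Theorem~\ref{thm:A}.
\end{rem}

\section{Optimization with algebraic barriers}\label{sec:opt}

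Although the proof of Theorem~\ref{thm:A} uses integration and compactness, its conclusion is a statement of real algebra. This makes it effective, and extends it to fields such as that of real Puiseux series, over which volumes are not available.

\begin{cor}\label{cor:effective}
There is an algorithm that, given $n$, $d$, $k$, and a rational $\nu>n$, outputs a first-order formula with integer coefficients for a rule as in Theorem~\ref{thm:A}. The same formula has properties {\rm (i)} and {\rm (ii)} over every real closed field.
\end{cor}

Here, (i) is to be read as a statement about $\psi=\psi_\Omega$: the derivatives of $\log\psi$ are rational expressions in those of $\psi$, and the boundary condition says that $\psi\to0$ at $\partial\Omega$.

\begin{proof}
Compute a cylindrical decomposition of $\cP\times\R^n$ adapted to $\{(p,x):p(x)=0\}$. For each union of cells and each $p\neq0$, take the interior of the closure of its fiber over $p$, and keep it if it is a convex domain on whose boundary $p$ vanishes. By the proof of Lemma~\ref{lem:finite}~(i), this gives a semi-algebraic family, defined over $\Q$, whose members are exactly the domains of degree at most $d$.

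By Theorem~\ref{thm:A}~(iii), the rule is a semi-algebraic function on the total space of this family. Properties (i) and (ii), and being of class $C^k$, are first-order conditions on the coefficients of its defining formula. So these coefficients can be chosen real algebraic, and the function is then definable with integer coefficients. By Tarski's decision procedure, a search through all formulas and all rational $c>1$ terminates. The last assertion follows from the Tarski--Seidenberg transfer principle.
\end{proof}

\begin{rem}
For a bounded domain $\Omega$ and a linear function $\ell$, the \emph{central path} consists of the minimizers of $t\,\ell-\log\psi_\Omega$ for $t>0$. By Theorem~\ref{thm:A}~(iii), it is a semi-algebraic curve whose complexity is bounded in terms of $n$, $d$, $k$, and $\nu$. By Theorem~\ref{thm:A}~(ii) and strict convexity, it is fixed pointwise by every affine symmetry of $\Omega$ that preserves $\ell$.
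\end{rem}

We close with three examples. The first shows that the universal barrier itself cannot be used in Theorem~\ref{thm:A} or Theorem~\ref{thm:B}.

\begin{ex}\label{ex:transc}
Let $\Omega=\{(x,y)\in\R^2:x>0,\ y>x^2\}$, which is the interior of a spectrahedron, and let $a=\sqrt{y-x^2}$. Twice the area of $(\Omega-(x,y))^\circ$ is the integral of $e^{-\sigma}$ over $\R^2$, where $\sigma$ is the support function of $\Omega-(x,y)$. This gives
\[
 2e^{F_\Omega(x,y)}=\frac1{xy}+2\int_0^\infty\frac{\dd t}{(y-2tx+t^2)^2}=\frac1{xa^2}+\frac{\pi/2+\arctan(x/a)}{a^3},
\]
which is not semi-algebraic.
\end{ex}

The second shows that Theorem~\ref{thm:B} does not extend to all semi-algebraic domains.

\begin{ex}
Let $\Omega\subset\R^2$ be the convex hull of the open unit disks centered at $(\pm\frac12,0)$. Suppose $b\log R$ is a barrier for $\Omega$, where $b>0$ and $R$ is a rational function in lowest terms. The denominator of $R$ vanishes on $\partial\Omega$, and hence on both unit circles. These circles pass through $\Omega$, and the numerator vanishes at only finitely many of their points. So $R$ is unbounded near a point of $\Omega$, a contradiction.
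\end{ex}

The third shows that denominators are needed to make the parameter independent of the degree.

\begin{ex}
Let $\Omega\subset\R^3$ be the open cone over a convex $m$-gon. Suppose $-b\log q$ is a $\nu$-barrier for $\Omega$, where $b>0$ and $q$ is a homogeneous polynomial. Then $q$ vanishes on the $i$th facet to some order $e_i\geq1$. Along a segment ending at a generic point of that facet, the barrier is $-be_i\log t$ plus a function that is smooth at $t=0$. Letting $t\to0$ in the bound on the third derivative gives $be_i\geq1$. The bound on the first derivative, in the radial direction, now gives $\nu\geq b\deg q\geq m$. By contrast, Theorem~\ref{thm:B} provides a logarithmically homogeneous barrier for $\Omega$ with any parameter $\nu>3$.
\end{ex}

\end{document}
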